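\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IS}{\mathbb{S}^{m-1}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Kac regular sets beyond the Kato class]{Kac regular sets and Schr\"odinger forms beyond the Kato class}
\author{Claude}
\date{Autonomous unpublished manuscript}

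\begin{abstract}
Let $\Omega$ be an open subset of a Riemannian manifold. Bei and G\"uneysu proved that if $\Omega$ is Kac regular and $V$ is Kato decomposable, then a section in the form domain of $\nabla^\dagger\nabla+V$ which vanishes almost everywhere outside $\Omega$ satisfies the Dirichlet condition on $\Omega$. We remove the Kato condition and turn the implication into an equivalence, for each individual operator. Our result covers every semibounded scalar operator $-\Delta+V$ with $V\in L^1_{\loc}$. It also covers every semibounded covariant operator for which the lowest eigenvalue of $V$ defines a scalar operator that is semibounded on balls. The last condition is sharp on the scale of Hardy potentials. In $\IR^m$, $m\geq 3$, it admits all matrix potentials $V\geq-\lambda|x|^{-2}$ with $\lambda=(m-2)^2/4$, whereas for each larger $\lambda$ we construct a nonnegative $2\times2$ operator for which the conclusion fails on a Lipschitz domain. For large $\lambda$ it fails on a half-space.
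\end{abstract}
\maketitle

\section{Introduction}

Fix an open subset $\Omega$ of a Riemannian manifold $M$ and a semibounded covariant Schr\"odinger operator $\nabla^\dagger\nabla+V$ over $M$. We compare the following statements.

\smallskip
(A) \emph{Each section in the form domain over $M$ that is zero almost everywhere outside $\Omega$ is a form limit of test sections supported in $\Omega$.}

\smallskip
(B) \emph{As $n\to\infty$, the semigroups of $\nabla^\dagger\nabla+V+n1_{M\setminus\Omega}$ converge to the Dirichlet semigroup on $\Omega$.}

\smallskip
(C) \emph{$\Omega$ is Kac regular: as soon as Brownian motion hits $M\setminus\Omega$, it starts to accumulate occupation time there.}

\smallskip
Condition (C) goes back to Stroock \cite{St}. Herbst and Zhao \cite{HZ} showed that the three statements are equivalent for the Euclidean Laplacian, and Bei and G\"uneysu \cite{BG} extended this to manifolds. The main theorem of \cite{BG} says that (C) implies (A) and (B) whenever the negative part of $V$ is in the Kato class, and that (C) holds for sets with a suitable exhaustion by Lipschitz sets. Afterwards Wirth \cite{W} proved that (A) is inherited under domination of closed forms. This covers nonnegative perturbations in very general spaces, but not unbounded negative ones, as these are not dominated by the free form.

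Kato potentials have relative form bound zero. We ask what happens for strong singularities, including critical ones, where the form domain need not lie in $W^{1,2}_{\loc}$. With $v$ the lowest eigenvalue of $V\in L^1_{\loc}$, we prove:
\begin{itemize}
\item[(i)] If $-\Delta+v$ is semibounded on each ball, then (A), (B) and (C) are equivalent. For $-\Delta+V$ on functions, nothing but semiboundedness is required.
\item[(ii)] Without this condition, (C) implies neither (A) nor (B), even for a nonnegative operator on a bundle of rank two and a half-space. For lower bounds $V\geq-\lambda|x|^{-2}$ in $\IR^m$, $m\geq3$, the implications hold for all $V$ and $\Omega$ exactly when $\lambda\leq(m-2)^2/4$.
\item[(iii)] (C) is equivalent to a Wiener type condition. It holds for all sets with continuous boundary, and no exhaustion is needed.
\end{itemize}
The principal results are (i) and (ii). Statement (iii) adapts classical Euclidean potential theory, and replaces the sufficient condition of \cite{BG} by a necessary and sufficient one. Remark \ref{credit} lists the sources of our methods.

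\section{Main results}

Throughout, $M$ is a connected smooth Riemannian $m$-manifold without boundary, possibly incomplete, with volume measure $\mu$ and open balls $B(p,r)$. The $L^2$-norm is $\|\cdot\|$, ``semibounded'' means bounded from below, and $\wedge$, $\vee$ denote minimum and maximum. Objects on open subsets are extended by zero.

\begin{Definition}\label{adm}
A \emph{Schr\"odinger bundle} $(E,\nabla,V)\to M$ consists of a smooth complex metric vector bundle $E$ of finite positive rank, a smooth metric connection $\nabla$, and a pointwise self-adjoint measurable section $V$ of $\mathrm{End}(E)$ with $|V|\in L^1_{\loc}(M)$. Let $v(x)$ be the lowest eigenvalue of $V(x)$ and set
$$
Q(f)=\int\big(|\nabla f|^2+(Vf,f)\big)d\mu,\qquad q(u)=\int\big(|du|^2+v|u|^2\big)d\mu .
$$
The bundle is \emph{admissible} if $Q$ is semibounded on $\Gamma_{C_c^\infty}(M,E)$ and $q$ is semibounded on $C_c^\infty(B)$ for every ball $B$. The latter bound may depend on $B$.
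\end{Definition}

The first examples require no assumption on $M$.

\begin{Example}\label{ex1}
If $q$ is semibounded on $C_c^\infty(M)$, the bundle is admissible by Kato's inequality $Q(f)\geq q(|f|)$. This includes:
\begin{itemize}
\item every semibounded operator $-\Delta+V$ on functions;
\item the Kato-Schr\"odinger bundles of \cite{BG}, since Kato functions are infinitesimally form bounded \cite[Chapter VII]{G};
\item every Schr\"odinger bundle over $\IR^m$, $m\geq3$, with $V\geq-\frac{(m-2)^2}{4}|x|^{-2}$, by Hardy's inequality.
\end{itemize}
\end{Example}

On complete manifolds, where balls are relatively compact, there are more.

\begin{Example}\label{ex2}
Let $M$ be complete and $Q$ semibounded.

1. The bundle is admissible if $v$ is locally bounded from below. In particular this holds for the square $D^2=\nabla^\dagger\nabla+V$ of the Dirac operator of any Dirac bundle \cite{LM}, whatever the curvature. By Sobolev's inequality, $v_-\in L^{m/2}_{\loc}$ suffices if $m\geq3$.

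2. The bundle is admissible if $E$ has rank one, so all semibounded Schr\"odinger operators with smooth magnetic potential are covered. Indeed, given $B$, choose finitely many real $\chi_i\in C_c^\infty(M)$ with $\sum\chi_i^2=1$ on $B$ such that $E$ has a smooth unit section $s_i$ near $\supp\chi_i$. For real $u\in C_c^\infty(B)$ one has
$$
q(u)=\sum_iQ(\chi_ius_i)-\int\sum_i\big(|d\chi_i|^2+\chi_i^2|\nabla s_i|^2\big)u^2d\mu\geq-C\|u\|^2.
$$
\end{Example}

Closability does not have to be assumed:

\begin{Proposition}\label{clos}
For an admissible bundle, $Q$ is closable on $\Gamma_{C_c^\infty}(M,E)$.
\end{Proposition}

\begin{Notation}
Whenever $Q$ is semibounded and closable, we keep the letter $Q$ for its closure. For open $\Omega\subset M$, let $\HH(\Omega)$ be the closure of $\Gamma_{C_c^\infty}(\Omega,E)$ in the form norm. This is the space $\Gamma_{W^{1,2}_0}(\Omega,E;\nabla,V)$ of \cite{BG}. The associated self-adjoint operator in $\Gamma_{L^2}(\Omega,E)$ is $H_\Omega$, and $P_\Omega$ is multiplication by $1_\Omega$. We put
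$$
\widetilde\HH(\Omega)=\{f\in\HH(M):f=0\text{ a.e. in }M\setminus\Omega\}\supset\HH(\Omega).
$$
For $-\Delta$ on functions the two spaces are written $W^{1,2}_0(\Omega)$ and $\widetilde W^{1,2}_0(\Omega)$.
\end{Notation}

The next result describes the Dirichlet condition in terms that involve neither $\nabla$ nor $V$.

\begin{Proposition}\label{struc}
For an admissible bundle and any open $\Omega\subset M$,
$$
\HH(\Omega)=\big\{f\in\HH(M):|f|\wedge\varphi\in W^{1,2}_0(\Omega)\text{ for all }0\leq\varphi\in C_c^\infty(M)\big\}.
$$
\end{Proposition}

Let $\mathbb X$ be Brownian motion on $M$, with laws $\mathbb P^x$ and explosion time $\alpha_M$. Put $\alpha_\Omega=\inf\{t>0:\mathbb X_t\notin\Omega\}$ and $\beta_\Omega=\inf\{t>0:\int_0^t1_{\{\mathbb X_s\notin\Omega\}}ds>0\}$. The set $\Omega$ is \emph{Kac regular} if $\alpha_\Omega=\beta_\Omega\wedge\alpha_M$ holds $\mathbb P^x$-a.s. for each $x\in\Omega$. Our only probabilistic input is \cite[Proposition 2.11]{BG}:
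\begin{equation}\label{kac}
\Omega\text{ is Kac regular}\iff W^{1,2}_0(\Omega)=\widetilde W^{1,2}_0(\Omega).
\end{equation}
Finally, for $p\in M$ and small $r>0$ let
$$
\gamma_\Omega(p,r)=\inf\big\{\|du\|^2:u\in W^{1,2}_0(B(p,2r)),\ u\geq1\text{ a.e. in }B(p,r)\setminus\Omega\big\}.
$$
As usual, ``q.e.'' means outside a set of capacity zero.

\begin{Theorem}\label{main}
Let $(E,\nabla,V)\to M$ be any admissible Schr\"odinger bundle. For an open set $\Omega\subset M$ the following are equivalent:
\begin{itemize}
\item[(A)] $\HH(\Omega)=\widetilde\HH(\Omega)$.
\item[(B)] $\exp(-t(H_M+n1_{M\setminus\Omega}))\to\exp(-tH_\Omega)P_\Omega$ strongly as $n\to\infty$, for all $t>0$.
\item[(C)] $\Omega$ is Kac regular.
\item[(D)] The integral $\int_0\gamma_\Omega(p,r)\,r^{1-m}dr$ diverges at $0$ for q.e. $p\in\partial\Omega$.
\end{itemize}
\end{Theorem}

Our second theorem shows that the condition on $q$ cannot be omitted. Let $\theta$ be the angle between $x\in\IR^m\setminus\{0\}$ and a fixed unit vector. For $0<\theta_0<\pi$ let $\Omega_{\theta_0}=\{x\neq0:\theta>\theta_0\}$. This is a Lipschitz domain, and a half-space if $\theta_0=\pi/2$. It is Kac regular by Corollary \ref{geom} below.

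\begin{Theorem}\label{sharp}
Let $m\geq3$ and $0<\varepsilon<1$. Assume that either
\begin{itemize}
\item[a)] $\lambda=(m-2)^2/4+\varepsilon$ and $\theta_0>0$ is sufficiently small, or
\item[b)] $\theta_0\in(0,\pi)$ is arbitrary and $\lambda$ is sufficiently large.
\end{itemize}
Then there is a smooth map $V$ from $\IR^m\setminus\{0\}$ to the real symmetric $2\times2$ matrices, with
\begin{equation}\label{bounds}
-\lambda|x|^{-2}\leq V(x)\leq C\big(|x|^{-2}+|x|^{-2-\varepsilon}\big),
\end{equation}
such that the form of $-\Delta+V$ on $C_c^\infty(\IR^m,\IC^2)$ is nonnegative and closable, but {\rm(A)} and {\rm(B)} fail for $\Omega_{\theta_0}$.
\end{Theorem}

\begin{Remark}
Theorem \ref{sharp} matches Examples \ref{ex1} and \ref{ex2} in four respects. The Hardy constant cannot be increased. Rank one cannot be replaced by rank two. The space $L^{m/2}_{\loc}$ cannot be replaced by weak $L^{m/2}$. Finally, completeness cannot be dropped in Example \ref{ex2}.1: the proof shows that the form has the same closure over the manifold $\IR^m\setminus\{0\}$, on which both $V$ and $\partial\Omega_{\theta_0}$ are smooth.
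\end{Remark}

Proposition \ref{clos} is proved in Section \ref{sec3}. Proposition \ref{struc} and the two theorems are proved in Section \ref{sec4}.

\begin{Remark}\label{credit}
1. We truncate sections at the height of a scalar function. This device comes from the theory of dominated forms \cite{O,LSW}, which Wirth \cite{W} applied to Kac regularity. In our setting domination by the free form is unavailable, and the lattice identity (\ref{latt}) takes its place.

2. For scalar forms, closability is known to follow from semiboundedness on the line \cite[Appendix B]{KPST}, and there are related results for graphs \cite{GKS} and Dirichlet forms \cite{TU}. We claim no priority for the scalar case of Proposition \ref{clos}.

3. Condition (D) is modelled on the Euclidean theory of penetration times \cite{St,HZ} and on the stability theory of Keldysh, Havin and Hedberg \cite[Chapter 11]{AH}. For Euclidean counterparts of the next corollary, see \cite{HZ} (segment property) and \cite{HCH} (density conditions).

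4. The proof of Theorem \ref{sharp} uses a matrix version of Jacobi's ground state substitution.
\end{Remark}

\begin{Corollary}\label{geom}
Suppose that q.e. $p\in\partial\Omega$ has one of the following properties:
\begin{enumerate}
\item $\limsup_{r\to0}r^{-m}\mu(B(p,r)\setminus\Omega)>0$;
\item in some bi-Lipschitz chart around $p$, the set $\Omega$ is the region above the graph of a continuous function.
\end{enumerate}
Then $\Omega$ is Kac regular. In particular, every set with locally Lipschitz boundary is Kac regular.
\end{Corollary}

\begin{proof}
We use the facts (P1)--(P3) from the appendix. Let $u\in\widetilde W^{1,2}_0(\Omega)$. By (\ref{kac}) and (P1), it suffices to show that its quasi-continuous version $\tilde u$ vanishes q.e. on $\partial\Omega$.

Poincar\'e's inequality gives $\gamma_\Omega(p,r)\geq c_pr^{-2}\mu(B(p,r)\setminus\Omega)$ for small $r$. So at a point of the first kind $\gamma_\Omega(p,r)\geq cr^{m-2}$ on intervals $[r_j,2r_j]$ with $r_j\to0$, and the integral in (D) diverges. As shown in Section \ref{pfmain}, $\tilde u$ vanishes at q.e. such point.

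At a point of the second kind, multiply $u$ by a cutoff function $\chi$ of small support which equals $1$ near $p$. Small upward translates of $\chi u$ in the chart have compact support in $\Omega$ and converge to $\chi u$ in $W^{1,2}$. Hence $\chi u\in W^{1,2}_0(\Omega)$, and $\tilde u=0$ q.e. on $\partial\Omega$ near $p$. Countably many such neighborhoods cover the points of the second kind.
\end{proof}

We can also remove the curvature assumption from the result on harmonic spinors in \cite{BG}, and prove a converse.

\begin{Corollary}
Let $M$ be complete and let $D$ be the Dirac operator of any Dirac bundle $E\to M$. If $\Omega$ is Kac regular, then every $\Psi$ with $\Psi,D\Psi\in\Gamma_{L^2}(M,E)$, $\Psi=0$ a.e. in $M\setminus\Omega$ and $D^2\Psi=0$ in $\Omega$ satisfies $D\Psi=0$ in $\Omega$. If $\overline\Omega$ is compact and different from $M$, this property is equivalent to Kac regularity.
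\end{Corollary}

\begin{proof}
The bundle is admissible and $Q(\Psi)=\|D\Psi\|^2$. Completeness gives $\HH(M)=\{\Psi\in\Gamma_{L^2}:D\Psi\in\Gamma_{L^2}\}$ \cite[Theorem II.5.7]{LM}. Thus the sections in question are those $\Psi\in\widetilde\HH(\Omega)$ which are $Q$-orthogonal to $\HH(\Omega)$. Under (A) they satisfy $Q(\Psi)=0$.

For the converse, ellipticity shows that $\widetilde\HH(\Omega)$ embeds continuously into the $W^{1,2}$-sections supported in $\overline\Omega$, hence compactly into $L^2$. If $\Psi\in\widetilde\HH(\Omega)$ and $D\Psi=0$ in $\Omega$, then $D\Psi=0$ on $M$, because $\nabla\Psi=0$ a.e. on $\{\Psi=0\}$. Since $\Psi$ vanishes on the nonempty open set $M\setminus\overline\Omega$, unique continuation \cite[Chapter 8]{BW} gives $\Psi=0$. By compactness, $Q^{1/2}$ is therefore an equivalent Hilbert norm on $\widetilde\HH(\Omega)$. The assumed property now says that the closed subspace $\HH(\Omega)$ has trivial orthogonal complement. So (A) holds, and Theorem \ref{main} gives (C).
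\end{proof}

\section{Proof of Proposition \ref{clos}}\label{sec3}

Let $\DD(E)$ be the space of bounded, compactly supported $W^{1,2}$-sections, and let $\DD$ be the corresponding space of real functions. The integrals defining $Q$ and $q$ make sense on these spaces. Call a sequence \emph{tame} if it is uniformly bounded and supported in one compact set. By dominated convergence, if a tame sequence $f_n$ converges to $f$ in $W^{1,2}$, then $Q(f_n)\to Q(f)$ and $Q(f_n-f)\to0$.

\begin{Lemma}\label{tame}
If $f\in\DD(E)$ and $|f|\in W^{1,2}_0(\Omega)$, then $f$ is the $W^{1,2}$-limit of a tame sequence in $\Gamma_{C_c^\infty}(\Omega,E)$.
\end{Lemma}

\begin{proof}
A partition of unity and local frames reduce the claim to a function $u\in\DD$ with $|u|\leq|f|$. By (P1), $u$ is the $W^{1,2}$-limit of real $u_n\in C_c^\infty(\Omega)$. Replace $u_n$ by $\chi\cdot\tau(u_n)$, where $\chi\in C_c^\infty(M)$ equals $1$ on $\supp u$ and $\tau\in C_c^\infty(\IR)$ is the identity on $[-\|u\|_\infty,\|u\|_\infty]$.
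\end{proof}

Now let the bundle be admissible. After adding a constant to $V$, Lemma \ref{tame} shows that $Q\geq\|\cdot\|^2$ on $\DD(E)$ and that $\Gamma_{C_c^\infty}(M,E)$ is $Q$-dense in $\DD(E)$. Fix $o\in M$, put $B_R=B(o,R)$, and let $\DD_R=\{u\in\DD:\supp u\subset B_R\}$. In the same way, there are constants $c_R\geq0$ with
$$
q_R:=q+c_R\|\cdot\|^2\geq\|\cdot\|^2\quad\text{on }\DD_R.
$$

We need three identities. The first is the localization formula: for real Lipschitz $\vartheta$ and $f\in\DD(E)$,
\begin{equation}\label{ims}
Q(f\sin\vartheta)+Q(f\cos\vartheta)=Q(f)+\int|d\vartheta|^2|f|^2d\mu.
\end{equation}
The second is the lattice identity
\begin{equation}\label{latt}
q_R(u\wedge w)+q_R(u\vee w)=q_R(u)+q_R(w),\qquad u,w\in\DD_R.
\end{equation}
For the third, let $\pi_f$ be the fiberwise projection onto the orthogonal complement of $\IR f$ with respect to $\Re(\cdot,\cdot)$, and put
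$$
a(f)=|\pi_f\nabla f|^2+((V-v)f,f)\geq0.
$$
Since $|\nabla f|^2=|d|f||^2+|\pi_f\nabla f|^2$ a.e., every $f\in\DD(E)$ supported in $B_R$ satisfies
\begin{equation}\label{polar}
Q(f)+c_R\|f\|^2=q_R(|f|)+\int a(f)\,d\mu.
\end{equation}
All terms in (\ref{ims})--(\ref{polar}) are nonnegative.

\begin{Lemma}\label{scalar}
If $u_n\in\DD_R$, $q_R(u_n)\leq C$ and $\|u_n\|\to0$, then $\int vu_n\varphi\,d\mu\to0$ for all $\varphi\in C_c^\infty(B_R)$.
\end{Lemma}

\begin{proof}
Since $\int(du_n,d\varphi)d\mu\to0$ by partial integration, it suffices to show that $u_n\to0$ weakly in the abstract Hilbert space completion $\mathscr K$ of $(\DD_R,q_R)$. By (\ref{latt}) with $w=0$, we may assume $u_n\geq0$. Passing to a subsequence, we may also assume that $u_n$ has a weak limit $\xi\in\mathscr K$.

Fix $0\leq\psi\in\DD_R$. By (\ref{latt}), the sequence $\psi\wedge u_n$ is bounded in $\mathscr K$. It is tame, tends to zero in $L^2$, and satisfies
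$$
\|d(\psi\wedge u_n)\|^2\leq q_R(\psi\wedge u_n)+\int|v|\psi^2d\mu.
$$
So it tends to zero weakly in $W^{1,2}$. Together with dominated convergence, this gives $q_R(\psi\wedge u_n,\eta)\to0$ for all $\eta\in\DD_R$. Thus $\psi\wedge u_n\to0$ weakly in $\mathscr K$, and $\psi\vee u_n=\psi+u_n-\psi\wedge u_n$ converges weakly to $\psi+\xi$. Using (\ref{latt}) again,
$$
q_R(\psi+\xi)\leq\liminf_nq_R(\psi\vee u_n)\leq q_R(\psi)+C.
$$
Hence $2q_R(\psi,\xi)\leq C$. This holds for all positive multiples of $\psi$, so $q_R(\psi,\xi)\leq0$. Taking $\psi=u_n$ and letting $n\to\infty$, we get $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clos}]
Let $f_n\in\DD(E)$ be $Q$-bounded with $\|f_n\|\to0$. We show that $f_n$ tends to zero weakly in the completion of $(\DD(E),Q)$. Applied to Cauchy sequences, this proves closability.

Let $O\subset B_R$ be a relatively compact open set over which $E$, viewed as a real bundle, has a smooth orthonormal frame $(s_j)$. By a partition of unity it suffices to prove $\Re Q(f_n,\varphi s_j)\to0$ for real $\varphi\in C_c^\infty(O)$. Choose $\vartheta\in C_c^\infty(O)$ equal to $\pi/2$ near $\supp\varphi$. By (\ref{ims}) we may replace $f_n$ by $f_n\sin\vartheta$, so the $f_n$ are supported in a fixed compact subset of $O$.

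Put $u_n^j=\Re(f_n,s_j)$, and let $\nabla^0$ be the flat real connection for which the frame is parallel. Then $|\nabla^0f_n-\nabla f_n|\leq C|f_n|$, and (\ref{polar}) yields
$$
\sum_jq_R(u_n^j)=q_R(|f_n|)+\int|\pi_{f_n}\nabla^0f_n|^2d\mu\leq2Q(f_n)+C'\|f_n\|^2.
$$
So Lemma \ref{scalar} applies to each sequence $(u_n^j)_n$. Now
\begin{align*}
\Re Q(f_n,\varphi s_j)={}&\Re\int\big(f_n,\nabla^\dagger\nabla(\varphi s_j)\big)d\mu+\int vu_n^j\varphi\,d\mu\\
&+\Re\int\big((V-v)^{1/2}f_n,(V-v)^{1/2}\varphi s_j\big)d\mu.
\end{align*}
The first two terms tend to zero. The sections $(V-v)^{1/2}f_n$ are bounded in $L^2$ by (\ref{polar}) and tend to zero in measure on $O$, so they tend to zero weakly in $L^2$. As $(V-v)^{1/2}\varphi s_j\in L^2$, the third term tends to zero too.
\end{proof}

\section{Proofs of main results}\label{sec4}

\subsection{Proof of Proposition \ref{struc}}

We keep the notation of Section \ref{sec3}, so that $\DD(E)\subset\HH(M)$. Since $Q$ is closed, the following principle is available.
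\begin{itemize}
\item[(W)] If $f_n\in\HH(\Omega)$ is $Q$-bounded and $f_n\to f$ in $L^2$, then $f\in\HH(\Omega)$ and $Q(f)\leq\liminf Q(f_n)$.
\end{itemize}
Let $\chi_R=\sin\vartheta_R$, where $\vartheta_R=\frac\pi2\wedge(R+\frac\pi2-\mathrm{dist}(o,\cdot))_+$. Then $\chi_R=1$ on $B_R$ and $\supp\chi_R\subset B_{R+2}$. By (\ref{ims}) and (W), multiplication by $\chi_R$ preserves $\HH(M)$, with
\begin{equation}\label{cut}
Q(\chi_Rf)\leq2Q(f).
\end{equation}

For a function $\varphi\geq0$ put $T_\varphi f=(|f|\wedge\varphi)f/|f|$, with value $0$ where $f=0$. In each fiber this is a Lipschitz function of the pair $(\varphi,f)$. We claim that for all $f\in\HH(M)$ and $0\leq\varphi\in\DD_R$,
\begin{equation}\label{trunc}
T_\varphi f\in\DD(E),\qquad Q(T_\varphi f)\leq(2+c_{R+2})Q(f)+q_{R+2}(\varphi).
\end{equation}

First let $f\in\DD(E)$ and put $g=\chi_Rf$, so that $T_\varphi f=T_\varphi g\in\DD(E)$. Almost everywhere, $a(T_\varphi g)$ equals $a(g)$ on $\{|g|\leq\varphi\}$ and $(\varphi/|g|)^2a(g)$ on $\{|g|>\varphi\}$. Hence $a(T_\varphi g)\leq a(g)$, and (\ref{polar}) and (\ref{latt}) give
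$$
Q(T_\varphi g)\leq q_{R+2}(|g|\wedge\varphi)+\int a(g)\,d\mu\leq q_{R+2}(\varphi)+Q(g)+c_{R+2}\|g\|^2.
$$
With (\ref{cut}), this is (\ref{trunc}).

For general $f$, choose test sections $f_n\to f$ in $\HH(M)$. Then $T_\varphi f_n$ is tame, $Q$-bounded, and converges to $T_\varphi f$ in $L^2$. Moreover,
\begin{equation}\label{sob}
\|d(|f_n|\wedge\varphi)\|^2\leq\|\nabla T_\varphi f_n\|^2\leq Q(T_\varphi f_n)+\int|V|\varphi^2d\mu\leq C.
\end{equation}
Thus $T_\varphi f\in\DD(E)$, and (W) gives (\ref{trunc}).

\smallskip
\emph{The inclusion $\subset$.} If $f\in\HH(\Omega)$, we can choose the $f_n$ with compact support in $\Omega$. By (\ref{sob}), $|f_n|\wedge\varphi$ is then bounded in $W^{1,2}_0(\Omega)$, so its $L^2$-limit $|f|\wedge\varphi$ lies in that space.

\smallskip
\emph{The inclusion $\supset$.} Let $f$ belong to the right-hand side. Every $0\leq\varphi\in\DD$ lies below a test function, so $|T_\varphi f|\in W^{1,2}_0(\Omega)$ by (\ref{trunc}) and (P1). Lemma \ref{tame} gives $T_\varphi f\in\HH(\Omega)$.

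Take test sections $f_n\to f$ in $\HH(M)$, fix $R$, and put $\varphi_n=\chi_R|f_n|\in\DD_{R+2}$. By (\ref{polar}) and (\ref{cut}), $q_{R+4}(\varphi_n)$ is bounded. By (\ref{trunc}), so is $Q(T_{\varphi_n}f)$. Since $T_{\varphi_n}f\to T_{\chi_R|f|}f=\chi_Rf$ in $L^2$, (W) shows that $\chi_Rf\in\HH(\Omega)$. Letting $R\to\infty$ and using (\ref{cut}) and (W), we obtain $f\in\HH(\Omega)$. \qed

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

\emph{(A) $\Leftrightarrow$ (B).} This follows from fact (S) in the appendix, because a closed form is determined by its semigroup. Only semiboundedness and closability of $Q$ are used here.

\smallskip
\emph{(C) $\Rightarrow$ (A).} Let $f\in\widetilde\HH(\Omega)$ and $0\leq\varphi\in C_c^\infty(M)$. Proposition \ref{struc} for the open set $M$ shows that $|f|\wedge\varphi\in W^{1,2}_0(M)$. This function vanishes a.e. outside $\Omega$, so it lies in $W^{1,2}_0(\Omega)$ by (\ref{kac}). Proposition \ref{struc} gives $f\in\HH(\Omega)$.

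\smallskip
\emph{(A) $\Rightarrow$ (C).} Let $u\in\widetilde W^{1,2}_0(\Omega)$ and $0\leq\varphi\in C_c^\infty(M)$. By (\ref{kac}) and Proposition \ref{struc} for $-\Delta$, it suffices to show that $|u|\wedge\varphi\in W^{1,2}_0(\Omega)$. A partition of unity splits this function into finitely many functions $0\leq w\in\DD$, each vanishing a.e. outside $\Omega$ and supported in the domain of a smooth local unit section $s$ of $E$. Then $ws\in\DD(E)$, so $ws\in\widetilde\HH(\Omega)=\HH(\Omega)$. Proposition \ref{struc}, with a test function above $w$, gives $w\in W^{1,2}_0(\Omega)$.

\smallskip
\emph{(C) $\Leftrightarrow$ (D).} Let $Z$ be the set of points at which $M\setminus\Omega$ has Lebesgue density one. It differs from $M\setminus\Omega$ by a null set and contains $M\setminus\overline\Omega$. By (P2), $u\geq1$ a.e. in $B(p,r)\setminus\Omega$ if and only if $\tilde u\geq1$ q.e. in $Z\cap B(p,r)$. So the integral in (D) diverges exactly when $Z$ is not thin at $p$.

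If $u\in\widetilde W^{1,2}_0(\Omega)$, then $\tilde u=0$ q.e. on $Z$ by (P2). By (P3), $\tilde u$ vanishes at q.e. point where the integral diverges. Under (D) it therefore vanishes q.e. outside $\Omega$, and (C) follows from (P1) and (\ref{kac}).

Conversely, assume (C) and let $\varepsilon>0$. Take $O$ as in (P4). There is $w\in W^{1,2}_0(M)$ with $w=1$ a.e. on $O\cap Z$ and $\|w\|^2+\|dw\|^2<\varepsilon$. For every $\varphi\in C_c^\infty(O)$ we have $\varphi(1-w)\in\widetilde W^{1,2}_0(\Omega)=W^{1,2}_0(\Omega)$. By (P1), $\tilde w=1$ q.e. on $O\setminus\Omega$, so $\mathrm{Cap}(O\setminus\Omega)<\varepsilon$. This set contains all points of $\partial\Omega$ at which $Z$ is thin. As $\varepsilon$ is arbitrary, (D) holds. \qed

\subsection{Proof of Theorem \ref{sharp}}

We build a sequence of spherical shells shrinking to the origin. In each shell one of the two components can be changed at almost no cost in energy, and the two components take turns. On $\IR^m$ a section can thus be cut off near the origin one component at a time. The Dirichlet condition on $\Omega_{\theta_0}$ ties the components together between the shells, which makes such a cutoff expensive.

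Put $\nu=(m-2)/2$. We identify $\IR^m\setminus\{0\}$ with the cylinder $\mathcal Z=\IR\times\IS$ through $t=-\log|x|$ and $\omega=x/|x|$, and give $\mathcal Z$ the product metric. For $h\in C_c^\infty(\IR^m\setminus\{0\},\IC^2)$ and $F=|x|^\nu h$,
\begin{equation}\label{cyl}
\int_{\IR^m}|dh|^2=\int_{\mathcal Z}\big(|dF|^2+\nu^2|F|^2\big),\qquad\int_{\IR^m}|h|^2=\int_{\mathcal Z}e^{-2t}|F|^2.
\end{equation}
Fix a smooth nondecreasing function $S$ with $S=0$ on $(-\infty,0]$, $S=1$ on $[1,\infty)$, and $S(y)=e^{-1/y}$ for small $y>0$. As $S''/S'\to\infty$ for $y\searrow0$, for each $b\geq0$ there is $C_b>0$ with
\begin{equation}\label{S}
S''-b|S'|\geq-C_bS.
\end{equation}

\smallskip
\emph{Step 1: angular cutoffs.} We need angles $\theta_0<\theta_1<\dots<\theta_4<\pi$, a constant $\kappa>0$, and smooth functions $\rho,\chi:\IS\to[0,1]$ such that
\begin{equation}\label{ang}
\begin{aligned}
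&\rho=0\text{ for }\theta\leq\theta_1,&&\rho=1\text{ for }\theta\geq\theta_2,&&\Delta_{\IS}\rho\geq-\kappa\rho,\\
&\chi=0\text{ for }\theta\leq\theta_3,&&\chi=1\text{ for }\theta\geq\theta_4,&&\Delta_{\IS}\chi\geq-\kappa\chi.
\end{aligned}
\end{equation}
In case b), choose the angles arbitrarily and compose $S$ with affine functions of $\theta$. By (\ref{S}) this gives (\ref{ang}) for some $\kappa$.

In case a) we arrange $\kappa=\varepsilon/2$. Given $\theta_*\in(0,\pi/2)$, multiply $\int_\theta^{\pi/2}(\sin z)^{2-m}dz$ by a nonnegative cutoff function that equals $1$ near the pole $\theta=0$ and vanishes for $\theta\geq\theta_*$. The product $G\geq0$ is harmonic in a punctured neighborhood of the pole, and it tends to $\infty$ there because $m\geq3$. Let $\Phi$ be smooth and convex, with $\Phi(z)=0$ for $z\leq-1/2$ and $\Phi(z)=z$ for $z\geq1/2$. For $c>0$, the function $\zeta=\Phi(1-cG)$ is smooth, takes values in $[0,1]$, vanishes near the pole, and equals $1$ for $\theta\geq\theta_*$. Away from the pole, convexity gives $\Delta_{\IS}\zeta\geq-c|\Delta_{\IS}G|$. For small $c$ we have $\zeta\geq1/2$ wherever $\Delta_{\IS}G\neq0$, and hence $\Delta_{\IS}\zeta\geq-\kappa\zeta$.

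Apply this with $\theta_*=\theta_4=\pi/4$ to obtain $\chi$ and $\theta_3$. Apply it again with $\theta_*=\theta_2=\theta_3/2$ to obtain $\rho$ and $\theta_1$. Every $\theta_0<\theta_1$ is then allowed.

\smallskip
\emph{Step 2: the potential.} Choose $0<\delta\leq\varepsilon/2$ with $C_2\delta^2\leq\varepsilon/2$, and write $y=\delta t$. Put
$$
s_j(t)=\prod_{k\in j+2\mathbb Z}S(|y-5k|-1),\qquad s=s_1s_2.
$$
The indices of $s_j$ and of the standard basis vectors $\be_j$ of $\IC^2$ are read modulo $2$. Thus $s_k=0$ for $|y-5k|\leq1$, and $s_{k+1}=1$ for $|y-5k|\leq3$. Locally at most one factor of $s$ differs from $1$. So by (\ref{S}), each $\sigma\in\{s_1,s_2,s\}$ satisfies
\begin{equation}\label{rad}
\partial_t^2\sigma+2\delta\,\partial_t\sigma\geq-C_2\delta^2\sigma.
\end{equation}
Let $w_\pm=(1,\pm1)$, let $\Pi_\pm$ be the orthogonal projection onto $\IC w_\pm$, and define
$$
A=\chi\begin{pmatrix}s_1&0\\0&s_2\end{pmatrix}+(1-\chi)\,s\,(\rho\Pi_++\Pi_-),\qquad U=e^{-\delta t}I+e^{\delta t}A.
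$$
On $\{\theta>\theta_2\}$ the matrix $A$ is diagonal in the basis $\be_1,\be_2$, with entries $\chi s_j+(1-\chi)s$. On $\{\theta<\theta_3\}$ it is diagonal in the basis $w_+,w_-$, with entries $s\rho$ and $s$. These two open sets cover $\mathcal Z$. Each of the four entries $\alpha$ takes values in $[0,1]$, has bounded derivatives, and satisfies
$$
L\alpha:=\Delta_{\mathcal Z}\alpha+2\delta\,\partial_t\alpha\geq-(\kappa+\varepsilon/2)\alpha.
$$
This follows from (\ref{ang}) and (\ref{rad}); for the first two entries, note that $s_j\geq s$ and so $\Delta_{\IS}\alpha=(s_j-s)\Delta_{\IS}\chi\geq-\kappa(s_j-s)\chi\geq-\kappa\alpha$.

It follows that $U$ is positive definite and that $W=(\Delta_{\mathcal Z}U)U^{-1}$ is smooth, real and symmetric. Its eigenvalues satisfy
$$
-(\kappa+\varepsilon/2)\leq\delta^2+\frac{e^{\delta t}L\alpha}{e^{-\delta t}+e^{\delta t}\alpha}\leq\delta^2+Ce^{2\delta t}.
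$$
Therefore
$$
V=|x|^{-2}(W-\nu^2I)
$$
satisfies (\ref{bounds}) whenever $\lambda\geq\nu^2+\kappa+\varepsilon/2$. This covers both a) and b). In particular $|V|\in L^1_{\loc}(\IR^m)$.

\smallskip
\emph{Step 3: positivity and closability.} For $h:\IR^m\to\IC^2$ write $h^\flat=U^{-1}|x|^\nu h$. For a positive scalar function $u$ one has
$$
|d(ug)|^2+u(\Delta u)|g|^2=u^2|dg|^2+\operatorname{div}(|g|^2u\operatorname{grad}u).
$$
Apply this to the eigenvalues of $U$, in the two constant orthogonal bases of Step 2. The divergence terms add up to the divergence of the globally defined vector field dual to $((dU)h^\flat,Uh^\flat)$. With (\ref{cyl}) we obtain
\begin{equation}\label{gs}
Q(h)=\int_{\mathcal Z}|U\,dh^\flat|^2,\qquad h\in C_c^\infty(\IR^m\setminus\{0\},\IC^2).
\end{equation}
The map $h\mapsto U\,dh^\flat$ is a differential operator with smooth coefficients on $\IR^m\setminus\{0\}$, so the form (\ref{gs}) is nonnegative and closable.

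Put $\tau_k=1-S(y-5k)$. For $h\in C_c^\infty(\IR^m,\IC^2)$, the sections $\tau_kh$ vanish near the origin, form a tame sequence, and converge to $h$ in $W^{1,2}$ since $m\geq3$. Hence $Q$ is nonnegative on $C_c^\infty(\IR^m,\IC^2)$, and $C_c^\infty(\IR^m\setminus\{0\},\IC^2)$ is dense in this space for the form norm. So $Q$ is closable there too, with the same closure.

\smallskip
\emph{Step 4: an element of $\widetilde\HH(\Omega_{\theta_0})$.} Choose a smooth $\beta:\IS\to[0,1]$ with $\beta=0$ for $\theta\leq\theta_0$ and $\beta=1$ for $\theta\geq\theta_1$. For $n\geq1$ set
$$
g=(1-\tau_0)\beta w_+,\qquad g_n=\tau_ng+(\tau_{n+1}-\tau_n)\be_{n+1},
$$
and let $f=|x|^{-\nu}Ug$ and $f_n=|x|^{-\nu}Ug_n$. The $g_n$ are smooth and compactly supported in $\mathcal Z$. They are bounded in $C^1$ uniformly in $n$, and $g_n=g$ for $y\leq5n$. We check that $A\,dg_n=0$ for $y\geq1$.
\begin{itemize}
\item For $1\leq y\leq5n$ we have $g_n=\beta w_+$. On $\supp d\beta$ we have $\rho=\chi=0$, so $Aw_+=0$.
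\item For $5n\leq y\leq5n+1$, the matrix $A$ is $\chi$ times the projection onto $\IC\be_{n+1}$. The corresponding component of $g_n$ is $1-\tau_n(1-\beta)$, which equals $1$ near $\supp\chi$.
\item For $5n+1\leq y\leq5n+5$ we have $g_n=\be_{n+1}$.
\item For $5n+5\leq y\leq5n+6$ we have $g_n=\tau_{n+1}\be_{n+1}$ and $A\be_{n+1}=0$. For larger $y$ we have $g_n=0$.
\end{itemize}
Thus $U\,dg_n=e^{-\delta t}dg_n$ for $y\geq1$. For $l>n$, (\ref{gs}) and (\ref{cyl}) give
$$
Q(f_l-f_n)\leq C\int_{5n/\delta}^\infty e^{-2\delta t}dt,\qquad\|f-f_n\|^2\leq C\int_{5n/\delta}^\infty e^{-2(1-\delta)t}dt.
$$
Both bounds tend to zero, so $f\in\HH(\IR^m)$. Since $f=0$ for $\theta\leq\theta_0$, we have $f\in\widetilde\HH(\Omega_{\theta_0})$.

\smallskip
\emph{Step 5: $f\notin\HH(\Omega_{\theta_0})$.} Let $I_k=\{t:5k+2<y<5k+3\}$ and $\Sigma=\{\theta>\theta_4\}\subset\IS$. Let $b_k(h)\in\IC^2$ be the mean of $h^\flat$ over $I_k\times\Sigma$. Each $b_k$ is continuous on $L^2(\IR^m,\IC^2)$, and
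\begin{equation}\label{mean}
b_k(f)=w_+\quad\text{for all }k\geq0.
\end{equation}
Now let $h\in C_c^\infty(\Omega_{\theta_0},\IC^2)$. If $\xi$ is a constant unit vector, then $|U\,dh^\flat|\geq e^y|d(h^\flat,\xi)|$ at all points where $A\xi=\xi$. We use this twice, together with (\ref{gs}). The constants below do not depend on $k$, since the domains involved are translates of each other.

On $\{|y-5k|<3\}\times\Sigma$ we have $A\be_{k+1}=\be_{k+1}$. This connected set contains $I_{k-1}\times\Sigma$ and $I_k\times\Sigma$, so Poincar\'e's inequality gives
$$
|(b_k(h)-b_{k-1}(h),\be_{k+1})|\leq Ce^{-5k}Q(h)^{1/2}.
$$
On $I_k\times\IS$ we have $s_1=s_2=1$ and hence $Aw_-=w_-$. As $h^\flat=0$ for $\theta\leq\theta_0$, Poincar\'e's inequality also gives
$$
|(b_k(h),w_-)|\leq Ce^{-5k}Q(h)^{1/2}.
$$
The vectors $\be_{k+1}$ and $w_-$ form a basis, so $|b_k(h)-b_{k-1}(h)|\leq Ce^{-5k}Q(h)^{1/2}$. Since $h$ vanishes near the origin, $b_k(h)=0$ for large $k$. Summation yields
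$$
|b_k(h)|\leq Ce^{-5k}Q(h)^{1/2}\quad\text{for all }k\geq0,
$$
with $C$ independent of $h$ and $k$. By continuity this extends to all $h\in\HH(\Omega_{\theta_0})$. In view of (\ref{mean}), $f$ violates it for large $k$. So (A) fails, and by the first paragraph of Section \ref{pfmain}, so does (B). \qed

\section{Appendix: Facts from potential theory and form convergence}

Let $\mathrm{Cap}$ be the capacity of $\|u\|^2+\|du\|^2$ on $W^{1,2}_0(M)$, and let $\tilde u$ be the quasi-continuous version of $u\in W^{1,2}_0(M)$. For $Z\subset M$, let $\mathrm{cap}_Z(p,r)$ be the infimum of $\|du\|^2$ over all $u\in W^{1,2}_0(B(p,2r))$ with $\tilde u\geq1$ q.e. in $Z\cap B(p,r)$. The set $Z$ is \emph{thin} at $p$ if $\int_0\mathrm{cap}_Z(p,r)r^{1-m}dr$ converges at $0$.

Fact (P1) below is in \cite[Sections 2.3 and 4.4]{FOT}. Facts (P2)--(P4) are in \cite[Chapter 6]{AH} for $\IR^m$ and pass to $M$ through a countable atlas. For $m=1$ they are elementary.
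\begin{itemize}
\item[(P1)] A function $u\in W^{1,2}_0(M)$ lies in $W^{1,2}_0(\Omega)$ if and only if $\tilde u=0$ q.e. in $M\setminus\Omega$. In particular it does so if $|u|\leq w$ for some $w\in W^{1,2}_0(\Omega)$.
\item[(P2)] Quasi every $p$ is a Lebesgue point of $u$, with value $\tilde u(p)$.
\item[(P3)] The function $\tilde u$ is finely continuous q.e. Consequently, if $\tilde u=0$ q.e. on $Z$, then $\tilde u$ vanishes at q.e. point at which $Z$ is not thin.
\item[(P4)] (Choquet property.) For $Z\subset M$ and $\varepsilon>0$, there is an open set $O$ which contains all points at which $Z$ is thin and satisfies $\mathrm{Cap}(O\cap Z)<\varepsilon$.
\end{itemize}
We also use the following case of Simon's monotone convergence theorem \cite{Si}.
\begin{itemize}
\item[(S)] Let $Q$ be semibounded and closable, and let $\widetilde H_\Omega$ be the operator in $\Gamma_{L^2}(\Omega,E)$ associated with the restriction of its closure to $\widetilde\HH(\Omega)$. Then $\exp(-t(H_M+n1_{M\setminus\Omega}))$ converges strongly to $\exp(-t\widetilde H_\Omega)P_\Omega$ for every $t>0$.
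\end{itemize}

\end{document}
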